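# A one-page proof of the classification of Cohen–Macaulay path ideals of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Gunderson, Morey, Paulsen and Polstra classified the trees whose path ideal is Cohen–Macaulay. We give a short, self-contained proof. It replaces their construction of minimal vertex covers, and its case analysis, by inspection of small sets that visibly contain no long path. The one algebraic lemma we use also gives their results on the depth and Stanley depth of path ideals of paths.

## 1. The theorem

Fix a field $k$ and an integer $\ell\ge1$. Let $T$ be a tree with vertex set $V$, and put $n=|V|$ and $R=k[V]$. An *$\ell$-path* is a path with $\ell$ edges, identified with its set of $\ell+1$ vertices. The *path ideal* $I=I_\ell(T)$ is generated by the monomials $\prod_{v\in P}v$, where $P$ runs over the $\ell$-paths.

The tree $T$ is a *suspension of length $\ell$* if $V$ can be partitioned into $\ell$-paths $x_0x_1\dots x_\ell$, in each of which only $x_0$ may have neighbours outside the path.

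**Theorem 1** ([C1, Theorem 3.8]). *Suppose that every vertex of $T$ lies on an $\ell$-path. The following are equivalent.*

- (a) *$R/I$ is Cohen–Macaulay.*
- (b) *$I$ is unmixed.*
- (c) *$T$ is a suspension of length $\ell$.*

The hypothesis on the vertices is tacit in the arXiv text of [C1], whose proof uses that every vertex belongs to a minimal cover. It is needed: for $\ell=4$, a path on five vertices with a leaf added at its centre has a principal path ideal but is not a suspension.

The hypothesis also loses nothing. Vertices on no $\ell$-path do not occur in the generators of $I$, so deleting them affects neither (a) nor (b). If $I\neq0$, what remains is a tree. Indeed, the path joining two disjoint $\ell$-paths, prolonged along the longer part of each, has length greater than $\ell$, so all its vertices remain. Thus Theorem 1 settles every tree; compare the formulation in [KS].

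### Previous proofs

The case $\ell=1$ is due to Villarreal [V]. The proof in [C1] has three parts. (Detailed comparisons refer to its arXiv text.)

1. **The König property.** This is proved there through three lemmas. It is a classical fact about subtrees of a tree (see [GL]) with a short greedy proof, given for paths in [TZS, §2].
2. **Sufficiency of (c).** This is deduced there from a shellability theorem of Morey, Reyes and Villarreal [MRV]. It also follows from the theory of polarization; see [KS] and [BCJ], the latter crediting the journal version of [C1].
3. **Necessity of (c).** This is the core. A minimal cover is constructed on the union of two adjacent paths of a matching. It has three or four vertices, according to an inequality between the attachment positions. In each case, distance computations must show that every $\ell$-path is covered and that every chosen vertex is indispensable. A third cover is constructed on a union of three paths. Each cover is then extended to $T$ and counted.

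I know of no later simplification of part 3. The weighted generalization in [KS] quotes it from [C1].

### What is new

The main contribution is the proof of part 3. We construct no explicit cover, and the case distinction disappears. We test three sets instead. The first is too small to contain an $\ell$-path, the second has three legs that are too short, and the third has $\ell+1$ vertices and is disconnected.

The test $(*)$ below is a form of the unmixedness criterion of [MRV, Theorem 2.9], and we prove it directly. The pairs of vertices to which we apply it occur inside the covers of [C1]. Our choice of test sets makes the rest of those covers unnecessary.

For part 1 we include the classical greedy proof. For part 2, one exact sequence replaces shellability or polarization. The same sequence replaces the two families of exact sequences used for the depth formula in [C1] (see Section 4).

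### Background

A set $W\subseteq V$ is *free* if it contains no $\ell$-path. A *cover* is a set meeting every $\ell$-path. The minimal covers are the complements of the maximal free sets, and they generate the minimal primes of $I$. So $I$ is unmixed exactly when all minimal covers have the same size.

We use only two facts about depth [BH, Propositions 1.2.9 and 1.2.13]. The zero module has depth $\infty$.

- **(D1)** If $0\to A\to B\to C\to0$ is an exact sequence of finitely generated graded modules, then $\operatorname{depth}B\ge\min(\operatorname{depth}A,\operatorname{depth}C)$.
- **(D2)** $\operatorname{depth}R/I\le\dim R/\mathfrak p$ for every minimal prime $\mathfrak p$ of $I$.

In particular, (D2) gives (a)⇒(b).

## 2. Unmixed implies suspension

**Lemma 2** (König property). *For any family of nonempty subtrees of a finite forest, there is a number $g$ such that some $g$ members are pairwise disjoint and some set of $g$ vertices meets every member.*

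*Proof.* Root each component, and call the vertex of a subtree nearest the root its *top*. If two subtrees share a vertex $v$, both tops lie on the path from $v$ to the root, so the deeper top belongs to both subtrees.

Go through the family, deepest tops first, and keep a member if it is disjoint from those already kept. A rejected member meets one kept earlier, and so contains that one's top. Hence the tops of the kept members meet every member. ∎

**Proof of (b)⇒(c).** Apply Lemma 2 to the $\ell$-paths, and call the $g$ disjoint paths *blocks*. The least size of a cover is $g$. By (b), every minimal cover therefore consists of one vertex from each block and nothing else.

Say that a vertex $v$ *completes* a free set $W$ if $W\cup\{v\}$ is not free. A maximal free set containing $W$ omits all such vertices, so they all lie in one minimal cover. Hence:

> $(*)$ *The vertices completing a given free set lie in blocks, and no two of them lie in the same block.*

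**The blocks partition $V$.** Every vertex $v$ lies on an $\ell$-path $P$, and so completes the free set $P\setminus\{v\}$.

**An edge between two blocks joins an end to an end.** Let the edge $x_ay_b$ join the blocks $x_0\dots x_\ell$ and $y_0\dots y_\ell$. Reversing and exchanging the blocks if necessary, assume $b\le a\le\ell/2$. If $a\ge1$, let

$$W=\{x_1,\dots,x_{2a-1}\}\cup\{y_b,\dots,y_{b+\ell-a-1}\}.$$

```
(x_0) - x_1 - ... - x_a - ... - x_{2a-1} - (x_{2a})
                     |
                    y_b - ... - y_{b+l-a-1}
```

This set consists of three legs at $x_a$, of lengths $a-1$, $a-1$ and $\ell-a$. Its longest path has length $\ell-1$, so it is free. Each of $x_0$ and $x_{2a}$ lengthens a short leg by one, and so completes $W$. This contradicts $(*)$. Thus $a=b=0$.

**At most one end of a block has an outside neighbour.** Otherwise a block extends to a path $u\,x_0\dots x_\ell\,w$. The set

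$$W=\{u,x_1,\dots,x_{\ell-1},w\}$$

has $\ell+1$ vertices and is disconnected, so it is free. Both $x_0$ and $x_\ell$ complete it, contradicting $(*)$.

These three statements say that $T$ is a suspension of length $\ell$. ∎

## 3. Suspension implies Cohen–Macaulay

The next lemma is the familiar deletion–link induction [PB], phrased in the language of decision trees [KSS].

Let $J\subseteq R$ be any squarefree monomial ideal, allowing $0$ and $R$. A *strategy for $J$* decides whether $\prod_{v\in W}v\in J$ for an unknown set $W\subseteq V$. It asks questions "is $v\in W$?", without repetition, and each question may depend on the earlier answers. For $J=I$, it decides whether $W$ is free.

**Lemma 3.** *If $J$ has a strategy that never receives more than $p$ answers "no", then $\operatorname{depth}R/J\ge n-p$.*

*Proof.* Induct on $n$. If no question is asked, then $J$ is $0$ or $R$, and the claim holds. Otherwise let $v$ be the first vertex asked about. Let $J_0,J_1\subseteq R'=k[V\setminus\{v\}]$ be obtained from $J$ by setting $v=0$ and $v=1$, respectively.

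After "yes", the strategy continues as one for $J_1$ with at most $p$ answers "no". After "no", it continues as one for $J_0$ with at most $p-1$. Since $(J:v)=J_1R$, we have an exact sequence

$$0\longrightarrow (R'/J_1)[v]\xrightarrow{\ \cdot v\ }R/J\longrightarrow R'/J_0\longrightarrow0. \tag{1}$$

By induction both outer terms have depth at least $n-p$. Apply (D1). ∎

**Proof of (c)⇒(a).** Let the suspension have $g$ blocks $x_0\dots x_\ell$. An $\ell$-path containing $x_j$, with $j\ge1$, also contains $x_{j-1}$, since otherwise it would be confined to $\{x_j,\dots,x_\ell\}$, which is too small. So every $\ell$-path meets every block in an initial segment, possibly empty.

In each block, ask about $x_0,x_1,\dots,x_\ell$ in order, stopping at the first "no". An $\ell$-path lies in $W$ exactly when all its vertices have received "yes". This is therefore a strategy with at most $g$ answers "no". Every cover has at least $g$ vertices, so Lemma 3 gives

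$$\operatorname{depth}R/I\ \ge\ n-g\ \ge\ \dim R/I. \qquad ∎$$

This completes the proof of Theorem 1.

## 4. A by-product: the depth formula for paths

This section is not needed for Theorem 1.

A *Stanley decomposition* writes $R/J$ as a finite direct sum of multigraded vector spaces $m\,k[Z]$, each free over $k[Z]$, where $m$ is a monomial and $Z\subseteq V$. The *Stanley depth* $\operatorname{sdepth}R/J$ is the largest possible value of $\min|Z|$.

Sequence (1) gives $R/J=R'/J_0\oplus v\,(R'/J_1)[v]$ as multigraded vector spaces. Hence the same induction proves Lemma 3 for Stanley depth.

**Theorem 4.** *Let $T$ be the path on vertices $1,\dots,n$. Put $t=\ell+1$ and write $n=q(t+1)+r$ with $0\le r\le t$. Let $p=2q$ if $r<t$, and $p=2q+1$ if $r=t$. Then*

$$\operatorname{depth}R/I=\operatorname{sdepth}R/I=n-p.$$

The depth formula is due to He and Van Tuyl [HV], in terms of projective dimension. It was reproved, together with the lower bound on Stanley depth, in [C1, C2]. Equality for Stanley depth was proved by Cimpoeaş [Ci], whose upper bound also uses a maximal free set.

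*Proof. Lower bound.* If $n<t$, ask nothing. Otherwise play the following round. Ask about $t,t-1,\dots,1$, stopping at the first "no". Then ask about $t+1,\dots,n$, stopping at the first "no".

Every $\ell$-path contains $t$ or lies to its right. So either the round decides whether $W$ is free, or it receives two answers "no", the second at some $j\ge t+1$, and only the paths within $\{j+1,\dots,n\}$ remain in question. In that case, repeat on this shorter path.

A round with two answers "no" disposes of at least $t+1$ vertices. A round with fewer is the last, and is played only if at least $t$ vertices remain. Thus $2m$ answers "no" require $n\ge m(t+1)$, and $2m+1$ require $n\ge m(t+1)+t$. There are therefore at most $p$, and Lemma 3 gives both lower bounds.

*Upper bound.* Cut $T$ into $q$ segments of $t+1$ vertices, followed by $r$ further vertices. Remove both ends of each segment, and also remove the vertex $n$ if $r=t$. The remaining set $F$ is a maximal free set of size $n-p$. So (D2) gives $\operatorname{depth}R/I\le n-p$.

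In any Stanley decomposition, the summand $m\,k[Z]$ containing $\prod_{v\in F}v$ has $F\cup Z$ free. By maximality $Z\subseteq F$, so $\operatorname{sdepth}R/I\le n-p$. ∎
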